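# The nodal length of band-limited spherical fields has a smooth phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be the nodal length of a Gaussian sum of spherical harmonics with $W$ consecutive degrees, the largest being $n$. The main theorem of arXiv:2302.01156 implies that $\operatorname{Var}L\sim\frac1{32}\log n$ whenever $W\to\infty$ and $W=o(n)$. We show that this is false for every such window: the correct asymptotic is $\frac1{64}\log(n/W)$. We give a short proof of a formula with error $O(1)$ that holds uniformly for all $1\le W\le n+1$. The case $W=1$ is Wigman's theorem.

## 1. Introduction

Let $n\ge1$ and $1\le W\le n+1$ be integers, and put $I=\{n-W+1,\dots,n\}$. Let $Y_{\ell m}$ be real orthonormal spherical harmonics on $\mathbb S^2$, and let $a_{\ell m}$ be independent standard Gaussians. Define
$$
f=\sqrt{\frac{4\pi}{N}}\sum_{\ell\in I}\sum_{|m|\le\ell}a_{\ell m}Y_{\ell m},\qquad N=\sum_{\ell\in I}(2\ell+1),\qquad L=\operatorname{length}f^{-1}(0).
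$$

### Previous results

For $W=1$, Wigman [W] proved that $\operatorname{Var}L=\frac1{32}\log n+O(1)$, following Berry's planar calculation [B]. Marinucci, Rossi and Wigman [MRW] treated this case by Wiener chaos and proved a central limit theorem. For $W$ proportional to $n$, recent work of Stecconi and Todino [ST2] shows that $\operatorname{Var}L$ has order $1$.

Todino [T] studied the intermediate windows $(1-g(n))n\le\ell\le n$, where $g(n)\to0$ and $ng(n)\to\infty$. Her Theorem 2.1 states that
$$
\operatorname{Var}L=\tfrac1{32}\log n+O(1)+O(g(n)\log n).\tag{$*$}
$$
I know of no other proof of $(*)$ and no earlier correction.

### What is new

**Statement $(*)$ is false, so it cannot be proved as stated.** We prove the correct formula, for a larger range of windows and with a smaller error.

**Theorem.** *Let $\varepsilon_W=1$ for odd $W$ and $\varepsilon_W=0$ for even $W$. For all $n\ge1$ and $1\le W\le n+1$,*
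$$
\operatorname{Var}L=\frac1{64}\Big(1+\frac{\varepsilon_W}{W^4}\Big)\log\frac nW+O(1),
$$
*with an absolute implied constant.*

**Corollary.** *For the windows of [T], $\operatorname{Var}L\sim\frac1{64}\log(1/g(n))$. In particular, $(*)$ fails for every admissible $g$.*

*Proof.* Here $W=\lfloor ng(n)\rfloor+1\to\infty$ and $n/W\sim1/g(n)\to\infty$, which gives the asymptotic. Since $1/g(n)\le n$ for large $n$, we get $\limsup\operatorname{Var}L/\log n\le\frac1{64}$. According to $(*)$, this ratio would tend to $\frac1{32}$. ∎

For example, $W=\lfloor n^\delta\rfloor$ with $0<\delta\le1$ gives $\operatorname{Var}L=\frac{1-\delta}{64}\log n+O(1)$. The leading coefficient therefore varies continuously with the exponent of the window. Section 6 identifies the two steps of [T] that fail.

### Method

As in [B, W, T], we expand the Kac–Rice density. Three choices keep the proof short.

1. We expand in the unconditioned correlation matrix, so no conditional covariance is computed. The Taylor terms are the covariances of the chaos components used in [MRW, ST1], but no chaos theory is needed.
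2. We integrate the quadratic term exactly by Green's formula, as is customary for the second chaos [MRW; T, §6]. The other terms then need only the leading Legendre asymptotic.
3. We sum this asymptotic over the window as a geometric series. The window only multiplies the leading correlation matrix by a scalar, the Dirichlet kernel.

## 2. Notation and classical tools

All implied constants are absolute. Write
$$
\nu=\ell+\tfrac12,\qquad \lambda_\ell=\ell(\ell+1),\qquad k=n+1-\tfrac W2 .
$$
Thus $k$ is the mean of $\nu$ over $I$. We have $k\ge1$, $k\asymp n$, $W\le2k$ and $N=2kW$. Also $|\nu-k|<W/2$ for $\ell\in I$.

By the addition formula, the covariance of $f$ at two points at distance $\theta$ is
$$
r(\theta)=\sum_{\ell\in I}w_\ell\,p_\ell(\theta),\qquad w_\ell=\frac{\nu}{kW},\qquad p_\ell(\theta)=P_\ell(\cos\theta).
$$
The weights $w_\ell$ increase and sum to $1$, so the degrees $\ell\ge n/2$ carry at least half of the total weight.

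Put $\lambda=\sum w_\ell\lambda_\ell$ and $\sigma=\sqrt{\lambda/2}$. At each point, $(f,\nabla f/\sigma)$ is a standard Gaussian vector in $\mathbb R^3$. Since $\lambda\ge n^2/8$ and $\lambda_\ell=k^2+O(kW)$ on $I$,
$$
\lambda/k^2=1+O(W/k),\qquad \lambda_\ell/\lambda=1+O(W/k),\qquad k/\sigma=\sqrt2+O(W/k).\tag{1}
$$

For $0<\theta<\pi$ set
$$
t=k\sin\theta,\qquad \varphi=k\theta-\frac\pi4,\qquad 
D(\theta)=\frac1W\sum_{\ell\in I}e^{i(\nu-k)\theta}=\frac{\sin(W\theta/2)}{W\sin(\theta/2)} .
$$
The two expressions for $D$ give
$$
|D|\le\min\Big(1,\frac1{W\sin(\theta/2)}\Big),\qquad |D'|\le\min\Big(W,\frac1{\sin(\theta/2)}\Big),\qquad \frac Wk|D|\le\frac2t.\tag{2}
$$
Let $J=[\frac1{2k},\pi-\frac1{2k}]$. Then $t\ge1/\pi$ on $J$, and $t\le1/2$ off $J$.

We use the following textbook facts.

**(A) Kac–Rice formula** ([AW, Theorem 6.8]; see also [AAL]). Let $G$ be a smooth Gaussian map from a Riemannian manifold $U$ to $\mathbb R^d$, where $d<\dim U$. Suppose that each $G(x)$ has a density $\rho_x$ and that $0$ is almost surely a regular value. Then
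$$
\mathbb E\operatorname{vol}G^{-1}(0)=\int_U\rho_x(0)\,\mathbb E\Big[\sqrt{\det(dG_x\,dG_x^{\top})}\ \Big|\ G(x)=0\Big]dx .
$$
For our field, $0$ is almost surely a regular value by Bulinskaya's lemma [AW, Proposition 6.11]: a $C^1$ random map from a surface to $\mathbb R^3$ with uniformly bounded one-point densities almost surely has no zero. Apply this locally to $(f,\nabla f)$.

**(B) Bernstein's inequalities** [S, Theorems 1.22.1 and 7.3.3]. The function $p_\ell$ is a trigonometric polynomial of degree $\ell$ bounded by $1$, so $|p_\ell^{(j)}|\le\ell^j$ for $j\ge1$. Moreover, $\ell\sin\theta\;p_\ell(\theta)^2\le2/\pi$ on $[0,\pi]$.

**(C) Darboux's formula** [S, Theorem 8.21.13]. For $\alpha\in\{0,1\}$, $m\ge1$ and $\frac1{2m}\le\theta\le\pi-\frac1{2m}$,
$$
P_m^{(\alpha,\alpha)}(\cos\theta)=\frac{(2/\sin\theta)^{\alpha+1/2}}{\sqrt{\pi m}}\Big[\cos\Big((m+\alpha+\tfrac12)\theta-\tfrac{(2\alpha+1)\pi}4\Big)+O\Big(\frac1{m\sin\theta}\Big)\Big].
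$$
Here $P_\ell=P_\ell^{(0,0)}$ and $P_\ell'=\frac{\ell+1}2P_{\ell-1}^{(1,1)}$.

## 3. The correlation matrix

Take $x,y\in\mathbb S^2$ at distance $\theta\in(0,\pi)$. At both points use the frame formed by the unit tangent of the geodesic from $x$ to $y$ and a common unit normal to its plane. Let $X=(X_0,X_1,X_2)$ and $Y=(Y_0,Y_1,Y_2)$ be the values of $(f,\nabla f/\sigma)$ at $x$ and $y$. Differentiating the covariance gives
$$
R(\theta):=\mathbb E\,XY^{\top}=
\begin{pmatrix}r&r'/\sigma&0\\-r'/\sigma&-r''/\sigma^2&0\\0&0&-r'/(\sigma^2\sin\theta)\end{pmatrix}.
$$
We compare this matrix with
$$
M_\varphi=\begin{pmatrix}\cos\varphi&-\sqrt2\sin\varphi&0\\ \sqrt2\sin\varphi&2\cos\varphi&0\\0&0&0\end{pmatrix}.
$$

**Lemma 1.**

(a) *There is an absolute $c>0$ such that $1-|r(\theta)|\ge c\min(1,t^2)$ on $(0,\pi)$.*

(b) *On $J$ we have $R(\theta)=\sqrt{\dfrac2{\pi t}}\,\big(D(\theta)M_\varphi+O(1/t)\big)$.*

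*Proof.* (a) We show that $1-|p_\ell|\ge\frac18\min(1,\ell^2\sin^2\theta)$. Averaging with the weights $w_\ell$ then gives (a). Since $|p_\ell(\pi-\theta)|=|p_\ell(\theta)|$, assume $\theta\le\pi/2$.

If $\ell\sin\theta\ge1$, then (B) gives $|p_\ell|\le\sqrt{2/\pi}<\frac78$. Otherwise $s=\ell\theta\le\pi/2$. Taylor's formula, (B) and $p_\ell''(0)=-\lambda_\ell/2$ then give
$$
-\tfrac14\le1-\tfrac{s^2}2\le p_\ell(\theta)\le1-\tfrac{s^2}4+\tfrac{s^4}{24}\le1-\tfrac{s^2}8,
$$
which suffices.

(b) For $j=0,1,2$, all $\ell\ge0$ and $0<\theta<\pi$,
$$
\nu^{-j}p_\ell^{(j)}(\theta)=\sqrt{\frac2{\pi\nu\sin\theta}}\,\operatorname{Re}\big(i^je^{i(\nu\theta-\pi/4)}\big)+O\big((\nu\sin\theta)^{-3/2}\big).\tag{3}
$$
If $\nu\sin\theta\le2$, this holds because the left side is bounded, by (B). If $\nu\sin\theta>2$, the cases $j=0,1$ are (C). The case $j=2$ then follows from Legendre's equation $p_\ell''=-\cot\theta\,p_\ell'-(\nu^2-\frac14)p_\ell$.

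Multiply (3) by $(\nu/k)^{j+1}/W$ and sum over $I$. The total error is $O(t^{-3/2})$ times the mean of $(\nu/k)^{j-1/2}$ over $I$. For $j=1,2$ this mean is bounded because $\nu<2k$. For $j=0$ it is at most the mean over $0\le\ell\le n$, which is also bounded. Hence
$$
k^{-j}r^{(j)}(\theta)=\sqrt{\frac2{\pi t}}\,\operatorname{Re}\Big(\frac{i^je^{-i\pi/4}}W\sum_{\ell\in I}(\nu/k)^{j+1/2}e^{i\nu\theta}\Big)+O(t^{-3/2}).
$$

The sequence $(\nu/k)^{j+1/2}-1$ is monotone and $O(W/k)$ on $I$. The partial sums of $e^{i\nu\theta}$ are $O(1/\sin\theta)$. Summation by parts therefore gives
$$
\frac1W\sum_{\ell\in I}(\nu/k)^{j+1/2}e^{i\nu\theta}=e^{ik\theta}D(\theta)+O(1/t),
$$
and so
$$
k^{-j}r^{(j)}(\theta)=\sqrt{\frac2{\pi t}}\,\Big(D(\theta)\cos\big(\varphi+\tfrac{j\pi}2\big)+O(1/t)\Big).
$$
Insert this in $R(\theta)$. The last diagonal entry is $O(t^{-3/2})$ on $J$. In the other entries, (1) and the last bound in (2) let us replace $k/\sigma$ by $\sqrt2$. ∎

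## 4. A Gaussian expansion

In this section $X,Y$ are any jointly Gaussian standard vectors in $\mathbb R^3$. The matrix $R=\mathbb E\,XY^\top$ has operator norm $\|R\|\le1$. Assume $|R_{00}|<1$, and define
$$
F(R)=\frac{2}{\pi\sqrt{1-R_{00}^2}}\;\mathbb E\Big[\,|(X_1,X_2)|\,|(Y_1,Y_2)|\ \Big|\ X_0=Y_0=0\Big].
$$

**Lemma 2.** *There are homogeneous polynomials $F_2,F_4$, of degrees $2$ and $4$, such that*
$$
F(R)=1+F_2(R)+F_4(R)+O\bigg(\frac{\|R\|^6}{\sqrt{1-R_{00}^2}}\bigg).\tag{4}
$$
*They satisfy*
$$
F_2(R)=\operatorname{Cov}\big(Q(X),Q(Y)\big),\qquad\text{where } Q(X)=\tfrac14(X_1^2+X_2^2-2X_0^2),\tag{5}
$$
$$
F_4(M_\varphi)=\tfrac1{256}\,(1+108\cos2\varphi+75\cos4\varphi).\tag{6}
$$

*Proof.* The conditioned vectors are centred, and conditioning does not increase their variances. By Cauchy–Schwarz the conditional expectation is at most $2$. So for $\|R\|\ge\frac12$, (4) holds with any fixed polynomials.

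For $\|R\|\le\frac12$, the pair $(X,Y)$ has a density $\rho_R(x,y)$, and
$$
F(R)=4\int_{\mathbb R^2}\int_{\mathbb R^2}|\xi|\,|\eta|\,\rho_R\big((0,\xi),(0,\eta)\big)\,d\xi\,d\eta .
$$
Each $R$-derivative of $\rho_R$ has uniform Gaussian decay on this set of matrices, so $F$ is smooth there. It is even, as the substitution $\eta\mapsto-\eta$ shows, and $F(0)=1$. Taylor's theorem gives (4).

To find the coefficients, note that $\rho_R$ has Fourier transform $\exp(-\frac12|u|^2-\frac12|v|^2-u^\top Rv)$. This gives Plackett's identity $\partial\rho_R/\partial R_{ij}=\partial^2\rho_R/\partial x_i\partial y_j$. Also $\rho_0=\gamma\otimes\gamma$, where $\gamma$ is the standard Gaussian density on $\mathbb R^3$. The Taylor term of degree $q$ is therefore
$$
F_q(R)=\frac1{q!}\,\Lambda_u\Lambda_v\big[(u^\top Rv)^q\big].\tag{7}
$$
Here $\Lambda$ is the linear functional on polynomials in three variables defined by
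$$
\Lambda[u^\beta]=2\int_{\mathbb R^2}|\xi|\,(\partial^\beta\gamma)(0,\xi)\,d\xi .
$$

This integral vanishes unless all $\beta_i$ are even. In that case it equals
$$
H_{\beta_0}(0)\,\frac{\mathbb E\big[|\xi|H_{\beta_1}(\xi_1)H_{\beta_2}(\xi_2)\big]}{\mathbb E|\xi|},
$$
where $\xi$ is standard Gaussian in $\mathbb R^2$ and the Hermite polynomials are $H_0=1$, $H_2(s)=s^2-1$, $H_4(s)=s^4-6s^2+3$. Polar coordinates give $\mathbb E[|\xi|\xi_1^2]=\frac32\mathbb E|\xi|$ and $\mathbb E[|\xi|\xi_1^4]=\frac{45}8\mathbb E|\xi|$. Thus
$$
\Lambda[u_0^2]=-1,\quad\Lambda[u_1^2]=\Lambda[u_2^2]=\tfrac12,\quad
\Lambda[u_0^4]=3,\quad\Lambda[u_0^2u_1^2]=-\tfrac12,\quad\Lambda[u_1^4]=-\tfrac38 .
$$

By (7), $F_2(R)=\frac12\sum_{i,j}\Lambda[u_i^2]\Lambda[u_j^2]R_{ij}^2$. This is (5), since $\operatorname{Cov}(X_i^2,Y_j^2)=2R_{ij}^2$.

For (6), put $z(u)=u_0+i\sqrt2\,u_1$. The values above give
$$
\Lambda[|z|^4]=-\tfrac12,\qquad\Lambda[z^3\bar z]=\tfrac92,\qquad\Lambda[z^4]=\tfrac{15}2 .
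$$
We have $u^\top M_\varphi v=\operatorname{Re}\zeta$ with $\zeta=e^{i\varphi}\,\overline{z(u)}\,z(v)$, and
$$
8(\operatorname{Re}\zeta)^4=3|\zeta|^4+4\operatorname{Re}(\zeta^3\bar\zeta)+\operatorname{Re}(\zeta^4).
$$
So (7) yields
$$
F_4(M_\varphi)=\frac1{192}\Big(\frac34+81\cos2\varphi+\frac{225}4\cos4\varphi\Big),
$$
which is (6). ∎

## 5. Proof of the Theorem

**Step 1: Kac–Rice.** Applying (A) to $f$ gives $\mathbb EL=2\pi\sigma$.

Next apply (A) to $G(x,y)=(f(x),f(y))$ on $\{y\ne\pm x\}$. This vector has a density by Lemma 1(a), and its Jacobian is $|\nabla f(x)||\nabla f(y)|$. Its zero set is $f^{-1}(0)\times f^{-1}(0)$ minus a set of zero area, so it has area $L^2$. Hence $\mathbb EL^2=\frac{\sigma^2}4\iint F(R)\,dx\,dy$. In polar coordinates this gives
$$
\operatorname{Var}L=\pi^2\lambda\int_0^\pi\big(F(R(\theta))-1\big)\sin\theta\,d\theta.\tag{8}
$$

**Step 2: the quadratic term.** By (5), the contribution of $F_2$ to (8) is $\frac{\sigma^2}4\operatorname{Var}S$, where, by Green's formula,
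$$
S=\frac12\int_{\mathbb S^2}\Big(\frac{|\nabla f|^2}\lambda-f^2\Big)=\frac{2\pi}N\sum_{\ell,m}\Big(\frac{\lambda_\ell}\lambda-1\Big)a_{\ell m}^2 .
$$
The sum has $N$ independent terms. By (1), the contribution is $O\big(k^2N^{-1}(W/k)^2\big)=O(W/k)=O(1)$. Thus
$$
\operatorname{Var}L=\int_0^\pi V(\theta)\,d\theta+O(1),\qquad V=\pi^2\lambda\,\big(F(R)-1-F_2(R)\big)\sin\theta .
$$

**Step 3: the endpoints.** Off $J$, Lemma 1(a) and (4) give $F-1-F_2=O(1/t)$, so $V=O(k)$. The complement of $J$ has length $1/k$, so it contributes $O(1)$.

**Step 4: the quartic term.** On $J$, Lemma 1 shows that $\|R\|=O(t^{-1/2})$ and that $1-r^2$ is bounded below. By (4), Lemma 1(b) and the homogeneity of $F_4$,
$$
F(R)-1-F_2(R)=\frac{4D^4}{\pi^2t^2}\,F_4(M_\varphi)+O(t^{-3}).
$$
Also $(\lambda/k^2-1)D=O(1/t)$, by (1) and (2). Writing $h=D^4/\sin\theta$ and using (6), we obtain
$$
V(\theta)=\frac{h(\theta)}{64}\big(1+108\sin2k\theta-75\cos4k\theta\big)+O\Big(\frac1{k\sin^2\theta}\Big).\tag{9}
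$$

Since $\int_J\sin^{-2}\theta\,d\theta=O(k)$, the error integrates to $O(1)$. By (2), $h=O(k)$ and $h'=O(\sin^{-2}\theta)$ on $J$. One integration by parts then shows that each oscillating term contributes $O(1)$. Therefore
$$
\operatorname{Var}L=\frac1{64}\int_J\frac{D(\theta)^4}{\sin\theta}\,d\theta+O(1).\tag{10}
$$

**Step 5: the integral.** We have $D(0)=1$ and $D(\pi)^4=\varepsilon_W/W^4$. Split $J$ into three intervals and use (2) on each.

- On $[\frac1{2k},\frac1W]$ we have $D=1+O(W\theta)$, so $h=\theta^{-1}+O(W)$. The integral is $\log(k/W)+O(1)$.
- On $[\frac1W,\frac\pi2]$ we have $h=O(W^{-4}\theta^{-5})$. The integral is $O(1)$.
- On $[\frac\pi2,\pi-\frac1{2k}]$ we have $D'=O(1)$, so $h=D(\pi)^4/(\pi-\theta)+O(1)$. The integral is $\varepsilon_WW^{-4}\log k+O(1)$.

Since $k\asymp n$ and $W^{-4}\log W=O(1)$, the Theorem follows from (10). ∎

## 6. Where the argument for $(*)$ fails

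This section is not needed for the proof. If $D$ is replaced by $1$, formula (9) reproduces the coefficients $\frac1{256}$, $\frac{27}{64}$ and $-\frac{75}{256}$ in [T, Lemma 3.1]. The two calculations thus agree on the local Gaussian constants. They differ in two other places.

**The damping factor is dropped.** Lemma A.1 of [T] contains a factor of the form $(\sin s)/s$ with $s\asymp W\theta$. Corollaries A.2 and A.4 replace it by $1$ for all $\theta$ up to $\pi/2$, although this is accurate only when $W\theta$ is small.

The error can be seen independently of our proof. Corollary A.4 would give $\int_0^{\pi}r^2\sin\theta\,d\theta\ge c/n$ for some $c>0$. Orthogonality of the Legendre polynomials gives exactly
$$
\int_0^\pi r(\theta)^2\sin\theta\,d\theta=\frac2N=\frac1{kW},
$$
which is $o(1/n)$ when $W\to\infty$. Keeping the damping factor changes $\log n$ into $\log(n/W)$.

**The integral over a hemisphere is doubled.** Section 3.2 of [T] uses symmetry of the two-point function under $\theta\mapsto\pi-\theta$. For $W=1$ this follows from $f(-x)=(-1)^nf(x)$. A longer window contains both parities, and the antipodal correlation $r(\pi)=\sum(-1)^\ell w_\ell$ is only $O(1/W)$. Step 5 shows that the logarithmic contribution of the far hemisphere has relative weight $\varepsilon_W/W^4$. As $W\to\infty$, this changes $\frac1{32}$ into $\frac1{64}$.
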